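\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lpi}{\lambda\Pi}
\newcommand{\TYPE}{\mathsf{Type}}
\newcommand{\KIND}{\mathsf{Kind}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\lam}[2]{\lambda #1{:}#2.\,}
\newcommand{\prd}[2]{\Pi #1{:}#2.\,}
\newcommand{\code}{\dot\pi_{s_1s_2s_3}}

\title{Conservativity without reducibility\\
for embeddings in the $\lpi$ calculus modulo rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cousineau and Dowek embedded every functional pure type system in the $\lpi$
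calculus modulo rewriting. Assaf proved by the reducibility method that this
embedding is conservative, whether or not the system normalizes. We give an
elementary proof of the same theorem. Extending a pure type system by one new
sort, which types the old sorts and the products of old types, is conservative
by a direct induction. Iterating this step yields a system into which the
framework translates by a replacement of constants. The proof needs no
reducibility predicate, no normalization theorem, and neither confluence nor
subject reduction for the rewrite rules.
\end{abstract}

\section{Introduction}

The \emph{$\lpi$ calculus modulo rewriting} is the logical framework obtained
by letting user-defined rewrite rules take part in the conversion rule of the
$\lpi$ calculus \cite{HHP}. To each functional pure type system (PTS)
$\lambda S$, Cousineau and Dowek \cite{CD} associated an instance $\lpi/S$ of
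this framework, with translations $|M|$ of terms and $\|A\|$ of types that
preserve typing. In order to trust a proof checked in the framework, one also
needs \emph{conservativity}: if $\|A\|$ is inhabited in $\lpi/S$, then $A$ is
inhabited in $\lambda S$.

\paragraph*{Conservativity and reducibility}

Cousineau and Dowek obtained conservativity under a termination hypothesis on
$\lpi/S$, which Dowek \cite{Dowek} later verified for simple type theory and
the calculus of constructions. Assaf \cite{Assaf} removed the hypothesis. His
is the only earlier proof of the general theorem that we know of. Felicissimo
\cite{Fel} avoids reducibility, but for a different encoding, in which
abstraction and application are represented by dedicated constants.

The obstacle is that the framework can form functions that $\lambda S$ forbids,
and can use them to inhabit types that $\lambda S$ allows.

\begin{example}\label{ex:main}
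Let $\lambda S$ be the simply typed $\lambda$ calculus, with the axiom
$*:\Box$ and the single rule $(*,*,*)$. In the context $\iota:*$, put
\[
D=\prd a* a\to a,\qquad I=\lam a*\lam xa x,\qquad
W=\bigl(\lam fD f\,(\iota\to\iota)\,(f\,\iota)\bigr)\,I .
\]
None of these terms is typable in $\lambda S$, yet $W$ has a counterpart of
type $\|\iota\to\iota\|$ in $\lpi/S$. Contracting the illegal redex $W$ gives
$I\,(\iota\to\iota)\,(I\,\iota)$, which has two new illegal redexes.
\end{example}

Assaf first normalizes the redexes at the level of $\KIND$. He then translates
the result into a \emph{completion} of $\lambda S$, a notion due to Severi and
Poll \cite{SP}, in which one extra sort $\tau$ contains all the illegal
products. This completion has the rule $(\tau,\tau,\tau)$, so contracting a
redex of level $\tau$ can create others. He controls this with a reducibility
predicate defined by recursion on a measure of types.

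\paragraph*{One sort vs a tower of sorts}

We also add a sort $\tau$, but we give no product rule for a domain or a
codomain of sort $\tau$. An illegal function then cannot be passed as an
argument or returned as a result. It can only be applied on the spot, and the
substitution lemma disposes of that application. The extension is too small to
interpret $\lpi/S$, but it is again a PTS, so the step can be repeated. In the
union of the resulting tower every abstraction is legal. The framework
translates into this union directly, redexes at the level of $\KIND$ included.
The whole proof has two inductions on derivations, Lemmas~\ref{lem:step}
and~\ref{lem:typing}.

Several ideas are borrowed. The plan of going back through a larger PTS is
Assaf's, as is the remark that a PTS with all axioms and products needs no
reducibility argument. Our inverse translation is a total variant of his,
which has a precursor in \cite{CD}. Removing the detours of highest rank first
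goes back to Gentzen \cite{Gentzen} and Turing \cite{Gandy}. Related arguments
are Luo's quasi-normalization for predicative universes \cite{Luo} and the
chain of conservative extensions, indexed by type depth, of Adams and Luo
\cite{AL}. Roux and van Doorn \cite{RvD} study other extensions of an arbitrary
PTS by new sorts and rules, and show that they preserve normalization. Our
contribution is the one-sort step and its use to prove Assaf's theorem.

\paragraph*{Outline}

Sections~\ref{sec:pts}, \ref{sec:lpi} and~\ref{sec:emb} recall pure type
systems, the framework and the embedding. Section~\ref{sec:cons} contains the
proof, whose only imported results are the textbook facts of
Theorem~\ref{thm:basic}. Section~\ref{sec:concl} compares it with the original
one.

\section{Pure type systems}\label{sec:pts}

\begin{definition}
A \emph{specification} $S=(\mathcal S,\mathcal A,\mathcal R)$ consists of a set
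$\mathcal S$ of \emph{sorts}, a set $\mathcal A\subseteq\mathcal S^2$ of
\emph{axioms} and a set $\mathcal R\subseteq\mathcal S^3$ of \emph{rules}. It
is \emph{functional} if the last component of an axiom or a rule is determined
by the others. The terms of $\lambda S$, taken up to renaming of bound
variables, are
\[
M,N,A,B::=s\mid x\mid M\,N\mid\lam xAM\mid\prd xAB ,
\]
and its judgments $\WF(\Gamma)$ and $\Gamma\vdash_S M:A$ are generated by
Figure~\ref{fig:pts}. A term $A$ is a \emph{$\Gamma$-type} if $\Gamma$ is
well-formed and $A$ is either a sort or a term with $\Gamma\vdash_S A:s$ for
some sort $s$.
\end{definition}

\begin{figure}[ht]
\begin{mathpar}
\inferrule[Empty]{ }{\WF(\cdot)}
\and
\inferrule[Declaration]{\Gamma\vdash B:s\\ x\notin\Gamma}{\WF(\Gamma,x:B)}
\and
\inferrule[Variable]{\WF(\Gamma)\\ (x:A)\in\Gamma}{\Gamma\vdash x:A}
\and
\inferrule[Sort]{\WF(\Gamma)\\ (s_1:s_2)\in\mathcal A}{\Gamma\vdash s_1:s_2}
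\and
\inferrule[Product]{\Gamma\vdash B:s_1\\ \Gamma,x:B\vdash C:s_2\\
  (s_1,s_2,s_3)\in\mathcal R}{\Gamma\vdash\prd xBC:s_3}
\and
\inferrule[Abstraction]{\Gamma,x:B\vdash Q:C\\ \Gamma\vdash\prd xBC:s}
  {\Gamma\vdash\lam xBQ:\prd xBC}
\and
\inferrule[Application]{\Gamma\vdash F:\prd xBC\\ \Gamma\vdash N:B}
  {\Gamma\vdash F\,N:C[N/x]}
\and
\inferrule[Conversion]{\Gamma\vdash M:A_0\\ \Gamma\vdash A:s\\ A_0\equiv A}
  {\Gamma\vdash M:A}
\end{mathpar}
\caption{The rules of a pure type system}\label{fig:pts}
\end{figure}

Here $\equiv$ denotes $\beta$-conversion of untyped terms. For contexts,
$\Gamma\equiv\Gamma'$ means that the same variables are declared in the same
order with convertible types. A non-dependent product is written $B\to C$.
The following facts do not require functionality \cite[Section~5]{Bar}.

\begin{theorem}[Basic properties]\label{thm:basic}
In every pure type system:
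\begin{enumerate}
\item \emph{Confluence.} Convertible terms, typable or not, have a common
$\beta$-reduct.
\item \emph{Correctness of types.} If $\Gamma\vdash M:A$, then $\Gamma$ is
well-formed and $A$ is a $\Gamma$-type.
\item \emph{Weakening.} If $\Gamma,\Delta\vdash M:A$ and $\Gamma\vdash B:s$,
then $\Gamma,y:B,\Delta\vdash M:A$ for fresh $y$.
\item \emph{Substitution.} If $\Gamma,x:B,\Delta\vdash M:A$ and
$\Gamma\vdash N:B$, then $\Gamma,\Delta[N/x]\vdash M[N/x]:A[N/x]$.
\item \emph{Subject reduction.} If $\Gamma\vdash M:A$ and
$M\longrightarrow_\beta^*M'$, then $\Gamma\vdash M':A$.
\end{enumerate}
\end{theorem}

By confluence, a term convertible to a sort reduces to that sort, and so
contains it. A term convertible to $\prd xBC$ reduces to some $\prd x{B'}C'$
with $B'\equiv B$ and $C'\equiv C$. Convertible products have convertible
components, and no product is convertible to a sort. Finally, adding new sorts
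to the syntax does not change which old terms are convertible.

\begin{remark}[Inversion]\label{rem:inv}
A derivation of $\Gamma\vdash\prd xBC:A$ ends with \textsc{Product} followed by
zero or more conversions. It therefore contains derivations of
$\Gamma\vdash B:s_1$ and $\Gamma,x:B\vdash C:s_2$ for some rule
$(s_1,s_2,s_3)$. Our inductions on derivations are on their height, so
variables can be renamed freely.
\end{remark}

We recall one standard consequence of these properties.

\begin{lemma}\label{lem:conv}
Suppose $\Gamma\vdash M:A$, $\Gamma'\equiv\Gamma$ and $A'\equiv A$. If $A'$ is
a $\Gamma'$-type, then $\Gamma'\vdash M:A'$.
\end{lemma}

\begin{proof}
Change the declarations from left to right. To change $x:B$ into $x:B'$, insert
a fresh $y:B'$ before it, substitute $y$ (which has type $B$ by conversion) for
$x$, and rename $y$ to $x$. This gives $\Gamma'\vdash M:A$. If $A'$ is typed by
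a sort, apply \textsc{Conversion}. Otherwise $A'$ is a sort and $A$ reduces to
it. By subject reduction $A$ is not typed by a sort either, so $A$ is a sort
and $A=A'$.
\end{proof}

\section{The $\lpi$ calculus modulo rewriting}\label{sec:lpi}

The $\lpi$ calculus is the PTS with the axiom $\TYPE:\KIND$ and the two rules
$(\TYPE,\TYPE,\TYPE)$ and $(\TYPE,\KIND,\KIND)$. We keep its two sorts distinct
from those of every other PTS.

\begin{definition}
Let $\Sigma$ be a signature of typed constants and $R$ a set of rewrite rules.
Let $\equiv_{\beta R}$ be the congruence generated by $\beta$-reduction and all
substitution instances of the rules in $R$. The \emph{$\lpi$ calculus modulo
$(\Sigma,R)$} has the typing rules of the $\lpi$ calculus with two changes:
\textsc{Variable} also applies to the declarations of $\Sigma$, and
\textsc{Conversion} uses $\equiv_{\beta R}$.
\end{definition}

Remark~\ref{rem:inv} applies to this calculus as well, and always gives
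$s_1=\TYPE$.

\section{Embedding functional pure type systems}\label{sec:emb}

Fix a functional specification $S$. The two definitions below are those of
Cousineau and Dowek \cite{CD}, in the form used by Assaf \cite{Assaf}.

\begin{definition}[The system $\lpi/S$]
The system $\lpi/S$ is the $\lpi$ calculus modulo the signature
\[
\begin{array}{ll}
u_s:\TYPE,\qquad\varepsilon_s:u_s\to\TYPE & \text{for }s\in\mathcal S,\\[2pt]
\dot s_1:u_{s_2} & \text{for }(s_1:s_2)\in\mathcal A,\\[2pt]
\code:\prd a{u_{s_1}}(\varepsilon_{s_1}a\to u_{s_2})\to u_{s_3}\qquad
  & \text{for }(s_1,s_2,s_3)\in\mathcal R,
\end{array}
\]
and the following rewrite rules, one for each axiom and one for each rule of
$S$:
\[
\varepsilon_{s_2}\,\dot s_1\leadsto u_{s_1},\qquad
\varepsilon_{s_3}(\code\,A\,B)\leadsto
\prd x{\varepsilon_{s_1}A}\varepsilon_{s_2}(B\,x).
\]
\end{definition}

\begin{definition}[Translation]\label{def:trans}
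Terms typable in $\Gamma$ are translated by $|\cdot|_\Gamma$, and
$\Gamma$-types by $\|\cdot\|_\Gamma$. Leaving out the context, which is
extended under binders, the clauses are
\begin{gather*}
|s|=\dot s,\qquad |x|=x,\qquad |M\,N|=|M|\,|N|,\qquad
|\lam xAM|=\lam x{\|A\|}|M|,\\
|\prd xAB|=\code\,|A|\,(\lam x{\|A\|}|B|)
\quad\text{if }A:s_1,\ B:s_2,\ (s_1,s_2,s_3)\in\mathcal R,\\
\|s\|=u_s,\qquad \|\prd xAB\|=\prd x{\|A\|}\|B\|,\qquad
\|A\|=\varepsilon_s|A|\quad\text{if }A:s .
\end{gather*}
For a well-formed $\Gamma$, the context $\|\Gamma\|$ is obtained by translating
each declared type.
\end{definition}

The clauses for $\|\cdot\|$ overlap, and what follows holds whichever clause is
chosen. Cousineau and Dowek showed that $\Gamma\vdash_S M:A$ implies
$\|\Gamma\|\vdash_{\lpi/S}|M|:\|A\|$. We will not need this direction.

\section{Conservativity}\label{sec:cons}

We build specifications $S=S_0\subseteq S_1\subseteq\cdots$ with union
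$S_\omega$. An inhabitant of $\|A\|$ is sent to $\lambda S_\omega$ by an
inverse translation $\varphi$. Its derivation there lies in some
$\lambda S_n$, from which we descend one level at a time:
\[
\lpi/S\ \xrightarrow[\ \text{Lemma \ref{lem:typing}}\ ]{\varphi}\ \lambda S_n
\ \xrightarrow[\ \text{Lemma \ref{lem:step}}\ ]{}\ \lambda S_{n-1}
\ \longrightarrow\ \cdots\ \longrightarrow\ \lambda S_0=\lambda S .
\]
Each arrow preserves typing only up to $\beta$-conversion, so we begin with a
notation for that.

\subsection{Typing up to conversion}

Let $P$ be any specification, functional or not. In the next definition,
$\Gamma$, $M$ and $A$ may be ill-typed and may mention sorts outside $P$.

\begin{definition}
We write $\Gamma\Vdash_P M:A$ if $\Gamma'\vdash_P M':A'$ for some
$\Gamma'\equiv\Gamma$, $M'\equiv M$ and $A'\equiv A$. We call the latter
judgment a \emph{witness}. Likewise, $\Gamma$ is a \emph{weak context} of $P$
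if some $\Gamma'\equiv\Gamma$ is well-formed in $\lambda P$, and $A$ is a
\emph{weak $\Gamma$-type} of $P$ if some $A'\equiv A$ is a $\Gamma'$-type of
$\lambda P$ for such a $\Gamma'$.
\end{definition}

These notions are invariant under $\equiv$, and they obey the usual rules.

\begin{lemma}\label{lem:weak}
The following hold in $P$.
\begin{enumerate}
\item[(a)] If $\Gamma\Vdash M:A$, $\Gamma'\equiv\Gamma$, and $A'\equiv A$ is a
$\Gamma'$-type, then $\Gamma'\vdash M':A'$ for some $M'\equiv M$.
\item[(b)] If $\Gamma\Vdash B:s$ for a sort $s$ of $P$, then $B$ is a weak
$\Gamma$-type and $\Gamma,x:B$ is a weak context. In weak contexts, the rules
\textsc{Variable}, \textsc{Sort} and \textsc{Product} hold for $\Vdash$.
\item[(c)] If $\Gamma,x:B\Vdash Q:C$ and $\prd xBC$ is a weak $\Gamma$-type,
then $\Gamma\Vdash\lam xBQ:\prd xBC$.
\item[(d)] If $\Gamma\Vdash F:\prd xBC$, then $B$ is a weak $\Gamma$-type, and
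$\Gamma\Vdash N:B$ implies $\Gamma\Vdash F\,N:C[N/x]$.
\item[(e)] If $\Gamma,x:B\Vdash Q:C$, then $B$ is a weak $\Gamma$-type, and
$\Gamma\Vdash N:B$ implies $\Gamma\Vdash(\lam xBQ)\,N:C[N/x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A primed letter stands for something convertible to the unprimed one. Part (a)
is Lemma~\ref{lem:conv} applied to a witness. The other parts use (a) to choose
witnesses that fit together.

For (b), take a well-formed $\Gamma'$. The rules \textsc{Variable} and
\textsc{Sort} apply in it. From $\Gamma\Vdash B:s$ we get $\Gamma'\vdash B':s$,
so $B'$ is a $\Gamma'$-type and $\Gamma',x:B'$ is well-formed. From
$\Gamma,x:B\Vdash C:s_2$ we then get $\Gamma',x:B'\vdash C':s_2$, as needed for
\textsc{Product}.

In (c) and (d), $\prd xBC$ is convertible to some $\Gamma'$-type, by hypothesis
in (c) and by correctness of types in (d). That type is not a sort, so
confluence and subject reduction give $\Gamma'\vdash\prd x{B'}C':s$. By
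inversion, $B'$ is a $\Gamma'$-type and $C'$ is a $(\Gamma',x:B')$-type. For
(c), we get $\Gamma',x:B'\vdash Q':C'$ and apply \textsc{Abstraction}. For (d),
we get $\Gamma'\vdash F':\prd x{B'}C'$ and $\Gamma'\vdash N':B'$ and apply
\textsc{Application}.

For (e), take a witness $\Gamma',x:B'\vdash Q':C'$. Its context is well-formed,
so $B'$ is a $\Gamma'$-type and we get $\Gamma'\vdash N':B'$. By substitution,
$\Gamma'\vdash Q'[N'/x]:C'[N'/x]$, which is the required witness.
\end{proof}

\subsection{Adding one sort at a time}

\begin{definition}[One-step extension]
For $P=(\mathcal S,\mathcal A,\mathcal R)$ and a fresh sort $\tau$, let
\[
P^+=\bigl(\ \mathcal S\cup\{\tau\},\ \
\mathcal A\cup\{(s:\tau)\mid s\in\mathcal S\},\ \
\mathcal R\cup\{(s_1,s_2,\tau)\mid s_1,s_2\in\mathcal S\}\ \bigr).
\]
\end{definition}

In general $P^+$ is not functional, which does no harm. What matters is that
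$\tau$ is never the first or second component of a rule. The next lemma is the
heart of the proof.

\begin{lemma}\label{lem:step}
Let $\Gamma$ be a weak context of $P$, and suppose $\Gamma\vdash_{P^+}M:A$.
Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Gamma\Vdash_P M:A$;
\item[(ii)] $A\equiv\tau$;
\item[(iii)] $M\equiv\lam xBQ$ and $A\equiv\prd xBC$ for some $B,Q,C$ with
$\Gamma,x:B\Vdash_P Q:C$.
\end{enumerate}
In particular, (i) holds whenever $A$ is a weak $\Gamma$-type of $P$.
\end{lemma}

\begin{proof}
Weak contexts and weak types are those of $P$ throughout. For any given
judgment, the last sentence follows from the three alternatives. Indeed, if $A$
is a weak $\Gamma$-type, then (ii) fails because no term of $\lambda P$
contains $\tau$, and (iii) implies (i) by Lemma~\ref{lem:weak}(c). We may thus
use the last sentence as part of the induction hypothesis, and we prove the
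alternatives by induction on the derivation.
\begin{itemize}
\item \textsc{Variable}, \textsc{Sort}. A new axiom gives (ii). A variable or
an axiom of $P$ gives (i), by Lemma~\ref{lem:weak}(b).

\item \textsc{Product}. The premises are $\Gamma\vdash_{P^+}B:s_1$ and
$\Gamma,x:B\vdash_{P^+}C:s_2$, where $s_1$ and $s_2$ are sorts of $P$, hence
weak types in any weak context. The induction hypothesis gives
$\Gamma\Vdash_P B:s_1$. So $\Gamma,x:B$ is a weak context, and the induction
hypothesis gives $\Gamma,x:B\Vdash_P C:s_2$. If the rule used belongs to $P$,
then (i) holds by Lemma~\ref{lem:weak}(b). Otherwise (ii) holds.

\item \textsc{Abstraction}. The premises are $\Gamma,x:B\vdash_{P^+}Q:C$ and
$\Gamma\vdash_{P^+}\prd xBC:s$. By inversion, the derivation of the second
contains the two premises of an instance of \textsc{Product}. As in the
previous case, $\Gamma,x:B$ is a weak context and $\Gamma,x:B\Vdash_P C:s_2$.
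Hence $C$ is a weak type in that context, and the induction hypothesis for the
first premise gives $\Gamma,x:B\Vdash_P Q:C$. This is (iii).

\item \textsc{Application}. The premises are $\Gamma\vdash_{P^+}F:\prd xBC$ and
$\Gamma\vdash_{P^+}N:B$. A product is not convertible to $\tau$, so the first
premise satisfies (i) or (iii). Since convertible products have convertible
components, this means that
\[
\Gamma\Vdash_P F:\prd xBC,\qquad\text{or}\qquad
F\equiv\lam xBQ\ \text{ with }\ \Gamma,x:B\Vdash_P Q:C .
\]
Use Lemma~\ref{lem:weak}(d) in the first case and Lemma~\ref{lem:weak}(e) in
the second. Either way $B$ is a weak $\Gamma$-type, so $\Gamma\Vdash_P N:B$ by
the induction hypothesis, and then $\Gamma\Vdash_P F\,N:C[N/x]$. This is (i).

\item \textsc{Conversion}. Each alternative is invariant under conversion of
$A$.\qedhere
\end{itemize}
\end{proof}

\begin{definition}[The tower]
Let $S_0=S$ and $S_{n+1}=S_n^+$, and call $\tau_{n+1}$ the sort added at this
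step. Let $S_\omega$ be the componentwise union of the $S_n$. We abbreviate
$\Vdash_{S_\omega}$ to $\Vdash_\omega$.
\end{definition}

\begin{corollary}\label{cor:tower}
If $A$ is a $\Gamma$-type of $\lambda S$ and $\Gamma\Vdash_\omega M:A$, then
$\Gamma\vdash_S M'':A$ for some $M''\equiv M$.
\end{corollary}

\begin{proof}
Derivations are finite, so $\Gamma\Vdash_{S_n}M:A$ for some $n$. Suppose $n>0$
and take a witness $\Gamma'\vdash_{S_n}M':A'$. Since $S\subseteq S_{n-1}$, the
context $\Gamma'$ is a weak context of $S_{n-1}$ and $A'$ is a weak
$\Gamma'$-type of $S_{n-1}$. Lemma~\ref{lem:step} therefore gives
$\Gamma\Vdash_{S_{n-1}}M:A$. After $n$ such steps we have $\Gamma\Vdash_S M:A$,
and Lemma~\ref{lem:weak}(a) concludes.
\end{proof}

\begin{example}
In Example~\ref{ex:main} we have $D:\tau_1$ and $D\to\iota\to\iota:\tau_2$, so
$W$ is typable in $\lambda S_2$. The first descent turns it into
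$I\,(\iota\to\iota)\,(I\,\iota)$, which is typable in $\lambda S_1$. The second
gives $(\lam x{\iota\to\iota}x)\,(\lam x\iota x)$, which is typable in
$\lambda S$. The remaining redex is legal and need not be contracted.
\end{example}

In $S_\omega$, every sort has an axiom and every pair of sorts has a rule. As a
result, abstraction needs no side condition:
\begin{equation}\label{eq:abs}
\Gamma,x:B\Vdash_\omega Q:C\qquad\text{implies}\qquad
\Gamma\Vdash_\omega\lam xBQ:\prd xBC .
\end{equation}
Indeed, take a witness $\Gamma',x:B'\vdash Q':C'$. Then $B'$ is typed by a sort
because the context is well-formed. So is $C'$, by correctness of types and
because every sort has an axiom. Hence \textsc{Product} and then
\textsc{Abstraction} apply.

\subsection{Inverse translation}

We translate back by replacing each constant with a closed term. The sort
$\TYPE$ stands for a sort of $S_\omega$ that is chosen separately for each
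judgment, in the manner of typical ambiguity \cite{HP}.

\begin{definition}[Inverse translation]
Let $t$ be a sort of $S_\omega$ and $M$ any term of $\lpi/S$, typable or not.
The term $\varphi_t(M)$ is obtained from $M$ by the replacements
\begin{gather*}
\TYPE\mapsto t,\qquad u_s\mapsto s,\qquad \dot s\mapsto s,\qquad
\varepsilon_s\mapsto\lam as a,\\
\code\mapsto\lam a{s_1}\lam b{(a\to s_2)}\prd xa b\,x .
\end{gather*}
The symbol $\KIND$ is left in place. A term or context is \emph{plain} if
neither $\TYPE$ nor $\KIND$ occurs in it. Its image then does not depend on
$t$, and we write $\varphi$ for $\varphi_t$.
\end{definition}

\begin{lemma}\label{lem:phi}
\leavevmode
\begin{enumerate}
\item $\varphi_t$ commutes with substitution, and $M\equiv_{\beta R}N$ implies
$\varphi_t(M)\equiv\varphi_t(N)$.
\item The translations $|M|$, $\|A\|$ and $\|\Gamma\|$ are plain, and
$\varphi(|M|)\equiv M$, $\varphi(\|A\|)\equiv A$ and
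$\varphi(\|\Gamma\|)\equiv\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing constants by closed terms commutes with substitution and preserves
$\beta$-reduction. Moreover,
\[
\varphi_t(\varepsilon_s\,A)\equiv\varphi_t(A)\qquad\text{and}\qquad
\varphi_t(\code\,A\,B)\equiv\prd x{\varphi_t(A)}\varphi_t(B)\,x .
\]
So, up to $\equiv$, both sides of the first rewrite rule are sent to $s_1$, and
both sides of the second to $\prd x{\varphi_t(A)}\varphi_t(B)\,x$. This proves
part 1. Part 2 follows the clauses of Definition~\ref{def:trans}. The two that
are not immediate are covered by the same equations, which give
$\varphi(\varepsilon_s|A|)\equiv\varphi(|A|)$ and
$\varphi(|\prd xAB|)\equiv\prd x{\varphi(|A|)}\varphi(|B|)$.
\end{proof}

The choices of $t$ in different premises never conflict, because $\TYPE$ cannot
occur in the domain of a well-typed product. This is part of the usual
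stratification of the framework (see for instance \cite{Fel}), and we prove it
along the way. An \emph{arity} is a term
$\prd{x_1}{B_1}\cdots\prd{x_k}{B_k}\TYPE$ with $k\geq0$ and every $B_i$ plain.
A term is \emph{regular} if it is plain or an arity. Regular terms do not
contain $\KIND$. If $\prd xBC$ is regular, then $B$ is plain, $C$ is regular,
and so is $C[N/x]$ for plain $N$.

\begin{lemma}\label{lem:typing}
Let $\Theta$ be a plain context such that $\varphi(\Theta)$ is a weak context
of $S_\omega$, and suppose $\Theta\vdash_{\lpi/S}M:A$. Then one of the
following holds:
\begin{enumerate}
\item[(K)] $A=\KIND$ and $M$ is an arity;
\item[(T)] $A$ is regular, $M$ is plain, and
$\varphi(\Theta)\Vdash_\omega\varphi(M):\varphi_t(A)$ for some sort $t$ of
$S_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the derivation. Observe that $M$ is regular in both
alternatives, and that which one holds is decided by whether $A=\KIND$.

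If the last rule is \textsc{Product} or \textsc{Abstraction}, with bound
variable $x:B$, then by inversion there is a subderivation of
$\Theta\vdash B:\TYPE$. By the induction hypothesis, $B$ is plain and
$\varphi(\Theta)\Vdash_\omega\varphi(B):t_1$ for some sort $t_1$. By
Lemma~\ref{lem:weak}(b), the context $\Theta,x:B$ then satisfies the hypotheses
of the lemma, so the induction hypothesis is available for all premises.
\begin{itemize}
\item \textsc{Sort}. The judgment is $\TYPE:\KIND$, and (K) holds.

\item \textsc{Variable}. Every declared type is regular. For a variable of
$\Theta$, (T) follows from Lemma~\ref{lem:weak}(b). The constants satisfy (T)
as follows.
\begin{itemize}
\item For $u_s$, take $t=\tau_1$ and use the axiom $s:\tau_1$.
\item For $\dot s_1$, use the axiom $s_1:s_2$ of $S$.
\item For $\varepsilon_s$, take $t=s$. We can declare $a:s$, and
\eqref{eq:abs} gives $\lam as a:s\to s$.
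\item For $\code$, we can declare $a:s_1$ and then $b:a\to s_2$, using the rule
$(s_1,\tau_1,\tau_2)$. The rule $(s_1,s_2,s_3)$ of $S$ gives
$\prd xa b\,x:s_3$. Two uses of \eqref{eq:abs} give $\varphi(\code)$ the type
$\prd a{s_1}(a\to s_2)\to s_3$, which is convertible to the image of the
declared type.
\end{itemize}

\item \textsc{Product}. The second premise is $\Theta,x:B\vdash C:A$, where $A$
is $\KIND$ or $\TYPE$. In the first case $C$ is an arity, hence so is
$\prd xBC$, and (K) holds. In the second, $C$ is plain and
$\varphi(\Theta,x:B)\Vdash_\omega\varphi(C):t_2$ for some sort $t_2$. Choose a
rule $(t_1,t_2,t)$ of $S_\omega$. Then (T) holds by Lemma~\ref{lem:weak}(b).

\item \textsc{Abstraction}. The type $\prd xBC$ is the subject of the second
premise, so it is regular and $C\neq\KIND$. Hence the premise
$\Theta,x:B\vdash Q:C$ satisfies (T). By \eqref{eq:abs} so does the conclusion,
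with the same $t$.

\item \textsc{Application}. The premise $\Theta\vdash F:\prd xBC$ satisfies (T)
for some $t$. So $F$ and $B$ are plain, $C$ is regular, and
\[
\varphi(\Theta)\Vdash_\omega\varphi(F):\prd x{\varphi(B)}\varphi_t(C).
\]
As $B$ is plain, the induction hypothesis for $\Theta\vdash N:B$ says that $N$
is plain and $\varphi(\Theta)\Vdash_\omega\varphi(N):\varphi(B)$.
Lemmas~\ref{lem:weak}(d) and~\ref{lem:phi}(1) give (T), with the same $t$.

\item \textsc{Conversion}, from $A_0$ to $A$. The type $A$ is the subject of a
premise, so it is regular. By Lemma~\ref{lem:phi}(1),
$\varphi_t(A_0)\equiv\varphi_t(A)$ for every $t$. Since $\varphi_t(A)$ does not
contain $\KIND$, it is not convertible to $\KIND$, and so $A_0\neq\KIND$. Hence
$\Theta\vdash M:A_0$ satisfies (T), and so does the conclusion, with the same
$t$.\qedhere
\end{itemize}
\end{proof}

Assaf's theorem follows by composing the inverse translation with the descent.

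\begin{theorem}[Conservativity]
Let $S$ be a functional specification and $A$ a $\Gamma$-type of $\lambda S$.
If $\|\Gamma\|\vdash_{\lpi/S}N:\|A\|_\Gamma$ for some term $N$, then
$\Gamma\vdash_S M:A$ for some term $M$. Moreover, $M$ can be chosen among the
$\beta$-reducts of $\varphi(N)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phi}(2), $\|\Gamma\|$ and $\|A\|_\Gamma$ are plain, and their
images under $\varphi$ are convertible to $\Gamma$ and $A$. The context
$\Gamma$ is well-formed in $\lambda S$, hence in $\lambda S_\omega$. So
Lemma~\ref{lem:typing} applies, and shows that $N$ is plain and
$\Gamma\Vdash_\omega\varphi(N):A$. Corollary~\ref{cor:tower} gives
$M\equiv\varphi(N)$ with $\Gamma\vdash_S M:A$. By confluence and subject
reduction, we may replace $M$ by a common reduct of $M$ and $\varphi(N)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved the conservativity theorem of \cite{Assaf} in its full
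generality: $S$ is any functional specification, normalizing or not, $A$ may be
a sort that has no type, and $N$ is an arbitrary term of the framework.

Two parts of the original proof have disappeared. The first is the
reducibility argument, with its predicate, the measure that makes the predicate
well-founded, its two invariance lemmas and its extension to substitutions.
Lemma~\ref{lem:step} takes its place, and the only measure left is the index of
$S_n$. The second is the elimination of redexes at the level of $\KIND$, with
the subsystem of $\lpi/S$ on which the two partial inverse translations were
defined. A single replacement of constants, defined on all terms, does that
work. It turns every conversion of the framework into a $\beta$-conversion,
which is why we never needed confluence or subject reduction for $\lpi/S$.

It would be interesting to know whether a similar tower gives conservativity
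for richer encodings, such as those with cumulativity \cite{FW} or the encoding
of Lean's type theory \cite{BV}. We leave this open.

\end{document}
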